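\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\eps{\varepsilon}

\begin{document}

\title[Crime modeling]{A short proof of global existence for a chemotaxis-type system arising in crime modeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Man\'asevich, Phan and Souplet proved that Pitcher's model of residential burglary has a global, bounded, classical solution in planar domains when the data obey an explicit size condition. We give a shorter proof, valid for the same data and domains and with the same constant. It rests on a functional built from $\log\int N^p$, where $N$ is the burglar density and $p>1$ is close to $1$. One differential inequality for this functional bounds $N$ in $L^p$. One use of the variation-of-constants formula in each equation then bounds $N$ in $L^\infty$.

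\section{Introduction}

\subsection{Model and main result}
Short et al.~\cite{Short} described burglary hotspots by means of two unknowns: the attractiveness $A$ of houses, and the density $N$ of burglars, who drift toward attractive places. Pitcher~\cite{Pit} modified their model so that attractiveness saturates and burglars tire. Her model leads to the problem
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
A_t=\eta\Delta A+\psi NA(1-A)+\tilde A-A, & x\in\Omega,\ t>0,\\[3pt]
N_t=\nabla\cdot\bigl[\nabla N-N\nabla\vartheta(A)\bigr]+\omega-\omega N, & x\in\Omega,\ t>0,\\[3pt]
\partial_\nu A=\partial_\nu N=0, & x\in\partial\Omega,\ t>0,\\[3pt]
A(\cdot,0)=A_0,\quad N(\cdot,0)=N_0, & x\in\Omega,
\end{array}\right.
\end{equation}
where $\vartheta(A)=\chi\log A$ and $\nu$ is the outer normal. Our standing assumptions are those of~\cite{MPS}:
\begin{gather}
\Omega\subset\mathbb R^2\ \text{is a smooth bounded domain or a square},\qquad \eta,\psi,\omega,\tilde A,\chi>0,\label{H1}\\
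(A_0,N_0)\in H^{1+\beta}(\Omega)\times L^2(\Omega)\ \text{for some }\beta>0,\quad A_0>0\text{ in }\overline\Omega,\quad N_0\ge0.\label{H2}
\end{gather}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $\overline u$ for the mean of $u$. Integrals without limits are taken over $\Omega$.

The size condition involves the best constants $\mu$ and $K$ in
\begin{align}
\|u-\overline u\|_2&\le\mu\|\nabla u\|_1, && u\in W^{1,1}(\Omega),\label{mu}\\
\|\nabla u\|_4^4&\le K\operatorname{osc}^2(u)\,\|\Delta u\|_2^2, && u\in H^2(\Omega),\ \partial_\nu u=0.\label{K}
\end{align}
Both are finite. Indeed, \eqref{mu} is the Poincar\'e--Sobolev inequality. For \eqref{K}, apply to $v=u-\overline u$ the Gagliardo--Nirenberg inequality $\|\nabla v\|_4^2\le C\|v\|_\infty\|v\|_{H^2}$ and the elliptic estimate $\|v\|_{H^2}\le C\|\Delta v\|_2$. Put
\begin{gather*}
\eps_0=\mu^{-2}K^{-1/2},\qquad M=\max\{\|N_0\|_1,|\Omega|\},\\
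A_{\min}=\min\{1,\tilde A,\min A_0\},\qquad A_{\max}=\max\{1,\tilde A,\max A_0\},\\
F=\max\bigl\{s|1-s|:\ A_{\min}\le s\le A_{\max}\bigr\}.
\end{gather*}

\begin{theorem}\label{main}
Assume \eqref{H1}, \eqref{H2} and
\begin{equation}\label{small}
\frac{F}{A_{\min}^2}\,(A_{\max}-A_{\min})\,M<\eps_0\,\eta\,\psi^{-1}\chi^{-2}.
\end{equation}
Then the solution of \eqref{sys} exists for all $t>0$, and
\begin{equation}\label{bounds}
\sup_{t\ge0}\|A(t)\|_\infty<\infty,\qquad \sup_{t\ge\tau}\|N(t)\|_\infty<\infty\quad\text{for every }\tau>0.
\end{equation}
\end{theorem}

Since $A_{\max}\ge1$, we have $F\le A_{\max}^2$. Hence Theorem~\ref{main} contains the main result of Man\'asevich, Phan and Souplet \cite[Theorem~1.1]{MPS}, which draws the same conclusion from
\begin{equation}\label{smallMPS}
\Bigl(\frac{A_{\max}}{A_{\min}}\Bigr)^2(A_{\max}-A_{\min})\,M<\eps_0\,\eta\,\psi^{-1}\chi^{-2}.
\end{equation}
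The constant $F$ could be inserted in their argument as well. Our contribution is the proof.

\subsection{Explicit global existence conditions and discussion}
This subsection is an illustration and is not used later. For a square, $\eps_0\ge1/(3\sqrt3)$ by \cite[Theorem~1.3]{MPS}. Take the example of \cite[Section~1.2]{MPS}, where $\chi=2$, $\psi=\frac{14}3\cdot10^{-3}$, $\|N_0\|_1\le|\Omega|=1$ and $\tilde A\le A_0\le1$. Then \eqref{small} holds if $F\tilde A^{-2}(1-\tilde A)<\frac{125\sqrt3}{21}\,\eta$, with $F=\frac14$ for $\tilde A\le\frac12$ and $F=\tilde A(1-\tilde A)$ otherwise. The resulting lower thresholds for $\tilde A$, rounded to two decimals, are as follows.
\[
\begin{array}{|c|c|c|c|c|}\hline
\eta&0.01&0.05&0.1&0.2\\\hline
\text{from \eqref{smallMPS}}&0.91&0.73&0.61&0.49\\
\text{from \eqref{small}}&0.73&0.49&0.39&0.29\\\hline
\end{array}
\]

\subsection{Related results and comments}
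The closest earlier work is \cite{MPS}, which contains the only proof known to us of global existence under \eqref{smallMPS}. Global solvability for the original model of Short et al.\ is known in one dimension \cite{RW}, for small $\chi$ \cite{Fr} and for small data \cite{TW}; see \cite{LX} for a recent account. For chemotaxis with signal consumption, large data are treated in \cite{SWY}, using a cancellation tied to motion toward the consumed signal. In \eqref{sys} the consumed quantity is $1-A$, and burglars move away from it. These results concern other systems and do not yield Theorem~\ref{main}.

The proof in \cite{MPS} has four stages.
\begin{enumerate}
\item An approximate entropy, made of $\int N\log N$ and $\|\nabla A\|_2^2$, bounds $\|\Delta A\|_2^2$ on average in time.
\item A second energy estimate, with further interpolation inequalities and a Gronwall argument with variable coefficient, bounds $\|N\|_2$.
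\item This bounds $A$ in $H^m$ for $m<2$.
\item Two rounds of bootstrap in fractional Sobolev spaces bound $\|N\|_\infty$.
\end{enumerate}
The second stage is needed because an $L\log L$ bound is too weak to start the semigroup bootstrap.

We replace $\int N\log N$ by $\frac1{p-1}\log\int N^p$, which is essentially a R\'enyi entropy with its sign reversed. Under the scaling $N\mapsto\ell^2N(\ell\,\cdot)$ of the plane, both quantities change by an additive constant. This is why either can be paired with the scale-invariant $\|\nabla A\|_2^2$, whereas $\int N^p$ itself has the wrong homogeneity. The new quantity, however, controls $\|N\|_p$ directly. The second energy estimate, the time-averaged bound and the fractional bootstrap then become unnecessary. The price is a factor $p^2$ in the size condition, and the strict inequality in \eqref{small} absorbs it when $p$ is near $1$.

From \cite{MPS} we take the elementary bounds of Lemma~\ref{basic}, the use of \eqref{mu} and \eqref{K}, and the idea of adding $\|\nabla A\|_2^2$ to an entropy. What we need of these is proved here. Entropy methods for the parabolic Keller--Segel system go back to \cite{NSY}, among others, and $L^p$ estimates under a small-mass condition to \cite{JL}. Differentiating the logarithm of an $L^p$ norm along a diffusion is a classical device; see \cite{Gr,ST}. The passage from $L^p$ to $L^\infty$ follows \cite[Lemma~3.2]{BBTW}. We have not seen the functional \eqref{Phi} in the chemotaxis literature.

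Section~2 collects routine material and one elementary lemma. Theorem~\ref{main} is proved in Section~3, and Section~4 concludes.

\section{Preliminaries}

\subsection{Local existence and uniqueness}
The Neumann heat semigroup $e^{t\Delta}$ preserves order and constants. For $1\le r\le s\le\infty$ and $t>0$, it satisfies
\begin{equation}\label{heat}
\begin{aligned}
\|\nabla e^{t\Delta}f\|_s&\le C\bigl(1+t^{-\frac12-\frac1r+\frac1s}\bigr)\|f\|_r,\\
\|e^{t\Delta}\nabla\cdot g\|_s&\le C\bigl(1+t^{-\frac12-\frac1r+\frac1s}\bigr)\|g\|_r.
\end{aligned}
\end{equation}
The first estimate is in \cite[Lemma~1.3(ii)]{Win}. The second is its dual, $e^{t\Delta}\nabla\cdot{}$ being defined as the adjoint of $-\nabla e^{t\Delta}$. This agrees with the usual meaning when $g$ is smooth and $g\cdot\nu=0$. In a square, even reflection turns Neumann problems into periodic ones, so \eqref{heat}, parabolic regularity and the maximum principle hold there too.

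Set $S_1(t)=e^{-t}e^{\eta t\Delta}$, $S_2(t)=e^{-\omega t}e^{t\Delta}$ and
\[
f=\psi NA(1-A)+\tilde A,\qquad g=N\nabla\vartheta(A).
\]
Starting from a time $t_0\ge0$, the integral form of \eqref{sys} is
\begin{align}
A(t)&=S_1(t-t_0)A(t_0)+\int_{t_0}^tS_1(t-s)f(s)\,ds,\label{DA}\\
N(t)&=S_2(t-t_0)N(t_0)+1-e^{-\omega(t-t_0)}-\int_{t_0}^tS_2(t-s)\nabla\cdot g(s)\,ds.\label{DN}
\end{align}
We may assume $\beta<\frac12$, and we let $X=H^{1+\beta}(\Omega)\times L^2(\Omega)$. The following standard statement fixes the notion of solution, which is the same as in \cite{MPS}.

\begin{proposition}\label{local}
Under \eqref{H1} and \eqref{H2}, problem \eqref{sys} has a unique maximal solution $(A,N)\in C([0,T^*);X)$ that has $A>0$ and is classical for $t>0$. If $T^*<\infty$, then $\|N\|_2+\|A\|_\infty+\|1/A\|_\infty$ is unbounded on $[0,T^*)$.
\end{proposition}

\begin{proof}
Let $q=2/(1-\beta)>2$ and $\frac1r=\frac12+\frac1q<1$. Since $H^{1+\beta}\subset W^{1,q}\subset C(\overline\Omega)$, the map $(A,N)\mapsto(f,g)\in L^2\times L^r$ is bounded and Lipschitz on each set $\{\|(A,N)\|_X\le R,\ A\ge1/R\}$. The space $H^{1+\beta}$ is the domain of $(1-\Delta)^{(1+\beta)/2}$, so for $t\le1$ the operator $S_1(t):L^2\to H^{1+\beta}$ has norm at most $Ct^{-(1+\beta)/2}$. By \eqref{heat}, $S_2(t)\nabla\cdot{}:L^r\to L^2$ has norm at most $Ct^{-1/r}$. Both singularities are integrable, and $S_1(t)A_0\ge e^{-t}\min A_0$. Hence \eqref{DA}--\eqref{DN}, with $t_0=0$, define a contraction on a small ball of $C([0,T];X)$ centered at $(S_1(\cdot)A_0,S_2(\cdot)N_0)$. The time $T$ depends on the initial data only through bounds for $\|(A_0,N_0)\|_X$ and $\|1/A_0\|_\infty$. This gives a unique maximal solution, which is classical for $t>0$ by parabolic regularity \cite{LSU}.

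If $\|N\|_2+\|A\|_\infty+\|1/A\|_\infty$ is bounded, then $f$ is bounded in $L^2$, and $A$ is bounded in $H^{1+\beta}$ by \eqref{DA}. The solution can then be continued by a fixed amount from every time, so $T^*=\infty$.
\end{proof}

\subsection{Basic estimates and functional inequalities}

\begin{lemma}[Elementary bounds]\label{basic}
For $0<t<T^*$, we have $N>0$ and $A_{\min}\le A\le A_{\max}$ in $\overline\Omega$, and
\[
|\Omega|(1-e^{-\omega t})\le\|N(t)\|_1\le M.
\]
\end{lemma}

\begin{proof}
Let $N_-=\max\{-N,0\}$, and let $q>2$ be as above. Testing the second equation with $-N_-$ gives
\[
\tfrac12\tfrac{d}{dt}\|N_-\|_2^2+\|\nabla N_-\|_2^2\le\|\nabla N_-\|_2\|N_-\|_{2q/(q-2)}\|\nabla\vartheta(A)\|_q.
\]
The last factor is bounded on $[0,T]$ for $T<T^*$, and $H^1$ embeds compactly in $L^{2q/(q-2)}$. So $\frac d{dt}\|N_-\|_2^2\le C_T\|N_-\|_2^2$, whence $N\ge0$. As $\omega>0$, the strong maximum principle gives $N>0$. The reaction term $\psi NA(1-A)+\tilde A-A$ is therefore negative where $A>A_{\max}$ and positive where $0<A<A_{\min}$, and the maximum principle gives the bounds on $A$. The bounds on the mass follow from $\frac d{dt}\int N=\omega(|\Omega|-\int N)$.
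\end{proof}

\begin{lemma}[Normalized powers]\label{power}
Let $p>1$, let $u\in C^1(\overline\Omega)$ be positive, and put $\rho=u^p/\int u^p$. Then
\begin{align}
\|u\|_2&\le\|u\|_1\|\rho\|_2,\label{P1}\\
\|\rho\|_2^2&\le p^2\mu^2\int\rho\,|\nabla\log u|^2+|\Omega|^{-1}.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
H\"older's inequality between the exponents $1$ and $2p$ gives
\[
\|u\|_2\le\|u\|_1^{\frac{p-1}{2p-1}}\|u^p\|_2^{\frac1{2p-1}},\qquad
\int u^p\le\|u\|_1^{\frac{p}{2p-1}}\|u^p\|_2^{\frac{2p-2}{2p-1}}.
\]
The product of these two inequalities is \eqref{P1}. Next, $\int\rho=1$ and $\nabla\rho=p\rho\nabla\log u$. By \eqref{mu} and the Cauchy--Schwarz inequality,
\[
\|\rho\|_2^2-|\Omega|^{-1}=\|\rho-\overline\rho\|_2^2\le p^2\mu^2\Bigl(\int\rho\,|\nabla\log u|\Bigr)^2\le p^2\mu^2\int\rho\,|\nabla\log u|^2.\qedhere
\]
\end{proof}

\section{Global existence and boundedness: Proof of Theorem~\ref{main}}

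Put
\[
\kappa=\chi^2K^{1/2}A_{\min}^{-2}(A_{\max}-A_{\min}),\qquad \delta=\mu^2\kappa\,\psi FM/\eta.
\]
Lemma~\ref{basic} and \eqref{K} give
\begin{equation}\label{drift}
\|\nabla\vartheta(A)\|_4^2\le\kappa\|\Delta A\|_2,\qquad 0<t<T^*.
\end{equation}
Condition \eqref{small} says exactly that $\delta<1$. We may thus fix $p\in(1,2]$ such that $p^2\delta<1$. Below, $c$, $C$ and $C_1$ are positive constants that may depend on the data, on $p$ and on $\tau$, but not on $t$ or $T$.

\begin{lemma}[Approximate R\'enyi entropy]\label{key}
Assume \eqref{small} and let $\tau\in(0,T^*)$. The function
\begin{equation}\label{Phi}
\Phi(t)=\frac{4p\mu^2}{p-1}\log\int N^p+\lambda\|\nabla A\|_2^2,\qquad\text{with }\lambda=\frac{p^4\mu^4\kappa^2}{\eta},
\end{equation}
satisfies $\Phi'+c\,\Phi\le C$ on $[\tau,T^*)$. In particular, $\|N(t)\|_p$ is bounded on $[\tau,T^*)$.
\end{lemma}

\begin{proof}
Let $I=\int N^p$ and $\rho=N^p/I$. Testing the second equation with $pN^{p-1}/I$ gives
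\[
(\log I)'=-p(p-1)\int\rho\,\nabla\log N\cdot\bigl(\nabla\log N-\nabla\vartheta(A)\bigr)+\frac{p\omega}{I}\int N^{p-1}(1-N).
\]
The last term is at most $C$, because $N^{p-1}(1-N)\le1$ and, by Lemma~\ref{basic} and Jensen's inequality, $I\ge|\Omega|(1-e^{-\omega\tau})^p$. Since $-2y\cdot(y-z)\le-|y|^2+|z|^2$, we get
\[
\frac{2}{p(p-1)}(\log I)'\le-\int\rho\,|\nabla\log N|^2+\int\rho\,|\nabla\vartheta(A)|^2+C.
\]
Multiply by $2p^2\mu^2$. Apply \eqref{P2} to the first integral, and the Cauchy--Schwarz inequality and \eqref{drift} to the second. This yields
\begin{equation}\label{EN}
\begin{aligned}
\frac{4p\mu^2}{p-1}(\log I)'&\le-2\|\rho\|_2^2+2p^2\mu^2\kappa\|\rho\|_2\|\Delta A\|_2+C\\
&\le-\|\rho\|_2^2+\lambda\eta\|\Delta A\|_2^2+C.
\end{aligned}
\end{equation}

Now test the first equation with $-2\Delta A$. By \eqref{P1} and Lemma~\ref{basic}, we have $\|NA(1-A)\|_2\le FM\|\rho\|_2$, so
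\begin{equation}\label{EA}
\begin{aligned}
\bigl(\|\nabla A\|_2^2\bigr)'+2\|\nabla A\|_2^2&\le-2\eta\|\Delta A\|_2^2+2\psi FM\|\rho\|_2\|\Delta A\|_2\\
&\le-\eta\|\Delta A\|_2^2+\eta^{-1}(\psi FM)^2\|\rho\|_2^2.
\end{aligned}
\end{equation}
Add $\lambda$ times \eqref{EA} to \eqref{EN}. The terms in $\Delta A$ cancel, and $\lambda\eta^{-1}(\psi FM)^2=p^4\delta^2$. Thus
\begin{equation}\label{sum}
\Phi'+(1-p^4\delta^2)\|\rho\|_2^2+2\lambda\|\nabla A\|_2^2\le C.
\end{equation}
As $p\le2$, \eqref{P1} also gives $\log I\le I\le|\Omega|+M^2\|\rho\|_2^2$, so that
\[
\Phi\le C_1(1+\|\rho\|_2^2)+\lambda\|\nabla A\|_2^2.
\]
Hence \eqref{sum} implies $\Phi'+c\,\Phi\le C$ with $c=\min\{2,(1-p^4\delta^2)/C_1\}>0$. It follows that $\Phi\le\max\{\Phi(\tau),C/c\}$, which bounds $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\tau\in(0,T^*)$.

\smallskip
\textbf{Step 1.} \emph{Gradient bound.} By Lemmas~\ref{basic} and~\ref{key}, $f$ is bounded in $L^p$ on $[\tau/2,T^*)$. Use \eqref{DA} with $t_0=\tau/2$, and \eqref{heat} from $L^p$ to $L^{2p}$. For $\tau\le t<T^*$, we obtain
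\[
\|\nabla A(t)\|_{2p}\le C\|A(\tau/2)\|_p+C\int_0^\infty e^{-s}\bigl(1+s^{-\frac12-\frac1{2p}}\bigr)\,ds\le C.
\]
The integral converges because $p>1$.

\smallskip
\textbf{Step 2.} \emph{Boundedness and global existence.} For $T\in(\tau,T^*)$, let
\[
H=\max_{\tau\le t\le T}\|N(t)\|_\infty<\infty.
\]
Define $\sigma\in(1,\infty)$ by $\frac1\sigma=\frac1{p+1}-\frac1{2p}$. By H\"older's inequality, Step~1 and Lemma~\ref{basic},
\[
\|g(t)\|_{p+1}\le\chi A_{\min}^{-1}\|\nabla A(t)\|_{2p}\|N(t)\|_\sigma\le CM^{1/\sigma}H^{1-1/\sigma},\qquad \tau\le t\le T.
\]
Use \eqref{DN} with $t_0=\tau$, and \eqref{heat} from $L^{p+1}$ to $L^\infty$. We find
\[
H\le\|N(\tau)\|_\infty+1+CH^{1-1/\sigma}\int_0^\infty e^{-\omega s}\bigl(1+s^{-\frac12-\frac1{p+1}}\bigr)\,ds.
\]
The integral converges, again because $p>1$. So $H\le C+CH^{1-1/\sigma}$, and $H$ is bounded independently of $T$. Thus $N$ is bounded on $\overline\Omega\times[\tau,T^*)$. Since $A_{\min}\le A\le A_{\max}$, Proposition~\ref{local} gives $T^*=\infty$. As $\tau$ was arbitrary, \eqref{bounds} follows.
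\end{proof}

\begin{remark}
If $A_{\max}\le\frac43$, then $F\le A_{\max}^2/4$, and \eqref{smallMPS} gives $\delta<\frac14$. One can then take $p=2$. This covers the case $A_{\max}=1$ considered in the applications of \cite{MPS}.
\end{remark}

\section{Conclusion}

The global existence theorem of \cite{MPS} follows, with its original constant, from the single differential inequality \eqref{sum} and one semigroup estimate for each unknown. The gain comes from the logarithm in \eqref{Phi}, which lets an $L^p$ norm play the part of the entropy. Whether large data can produce blow-up in \eqref{sys} for the value $\chi=2$ of the criminological model is not decided here.

\end{document}
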